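\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\PP{\mathcal{P}}

\begin{document}

\title{Noncommutative Catalan numbers by gluing walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convolution formula of Berenstein and Retakh for noncommutative Catalan numbers, that is, of the Gauss factorization of their Hankel matrices. The exponent of each letter in the monomial of a path is one minus the number of higher neighbours of the corresponding point. This count is additive under gluing and unchanged by reversal, and the formula follows at once. The same observation gives the inverses and the quasideterminants of the Hankel matrices.
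\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Catalan numbers $c_n=c_n^n$ and the ballot numbers $c_n^k=\binom{n+k}{k}-\binom{n+k}{k-1}$ are linked by two classical facts:

$\bullet$ For any fixed $d$ with $|d|\le n$ one has $c_n=\sum c_{n-b}^ac_{n-a}^b$, summed over $a,b\ge 0$ with $a+b\le n$ and $a-b=d$. This factors the Hankel matrices $(c_{i+j})$ and $(c_{i+j+1})$ into unitriangular ones (see \cite{Ai}).

$\bullet$ The inverses of the triangular factors consist of signed binomial coefficients.

Berenstein and Retakh \cite{BR} lifted these facts to the group ring of a free group on $x_0,x_1,\ldots$, attaching to each Catalan path a monomial read off from its corners. Their central result is the lifted convolution (Theorem \ref{th:main} below). Together with an alternating identity (Theorem \ref{th:alt}), it gives the factorization, the inverses and the quasideterminants of the noncommutative Hankel matrices (Theorem \ref{th:hankel}). We reprove all three theorems from the definitions.

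The proof of the convolution in \cite{BR} rewrites the monomials in the variables $y_i=x_ix_{i-1}^{-1}$, encodes paths by monotone sequences, introduces a second family of sequences for the reversed factors, and splits each sequence where it crosses a line (Lemmas 3.1 and 3.4--3.6 there). The alternating identity has its own cancellation argument. Another route is the transfer matrix method. Paths with noncommuting step weights were studied by Flajolet \cite{F} and by Di Francesco and Kedem \cite{DK}, and Retakh has presented joint work on tridiagonal matrices and orthogonal polynomials over noncommutative rings in the talks \cite{R1,R2}. Along that route one passes to the step weights $1$ and $y_i$, identifies the truncated Catalan numbers with entries of powers of a tridiagonal matrix, and then twists this matrix by $\operatorname{diag}(x_i)$ to restore the symmetry which the step weights have broken.

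Our simplification is to keep the weights on the points of the path, where the symmetry is never lost. A single formula \eqref{eq:Mw} covers corners, straight passages and endpoints, and its behaviour under gluing is the equality
$$(1-\alpha)-1+(1-\beta)=1-(\alpha+\beta)\ .$$
As a result, the proof of Theorem \ref{th:main} needs no change of variables, no recursion, no induction and no matrices.

Formula \eqref{eq:Mw} and this use of it are the only things we claim as new. The commutative factorization goes back to Stieltjes \cite{S}. Proving it by cutting a path in two and reversing one piece is standard (see \cite{V} and \cite[Section 5]{PSZ}), and this idea also underlies the proof in \cite{BR}. The exponent in \eqref{eq:Mw} is the one-dimensional case of Banchoff's index of a vertex \cite{Ba}. For Theorem \ref{th:alt} we use the classical three-term recurrence argument, as in \cite{V}. Noncommutative orthogonal polynomials, and the relation of Hankel quasideterminants to Stieltjes fractions, are found in \cite[Section 8]{GKLLRT} and \cite{DK}.

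We state the results in Section \ref{sect:main} and prove them in Section \ref{sect:proofs}. The proof of the main theorem is entirely contained in Section \ref{sub:main}.

\section{Notation and main results}
\label{sect:main}

All definitions in this section are those of \cite{BR}. We work in the group ring $\ZZ F$ of the free group on $x_0,x_1,\ldots$ and write $z\mapsto \overline z$ for its anti-automorphism fixing every $x_i$.

The {\it content} of a lattice point $p=(p_1,p_2)$ is $c(p)=p_1-p_2$. Let $\PP_n$ consist of the paths from $(0,0)$ to $(n,n)$, with unit steps east and north, all of whose points have nonnegative content. Travelling along $P\in\PP_n$, write down $x_{c(p)}$ at each point $p$ where $P$ turns from east to north, and $x_{c(p)}^{-1}$ at each point $p$ where it turns from north to east. Call the resulting word $M_P$; the one-point path gets $M_P=x_0$. For $0\le k\le n$ let $\PP_n^k\subset\PP_n$ consist of the paths through $(n,k)$, that is, of those whose last $n-k$ steps go north. The {\it noncommutative Catalan numbers} and their {\it truncations} are
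$$C_n=\sum_{P\in\PP_n}M_P\ ,\qquad C_n^k=\sum_{P\in\PP_n^k}M_P\ .$$
In particular, $C_n^0=x_n$ and $C_n^n=C_n$.

\begin{theorem}[{\cite[Theorem 2.22]{BR}}]
\label{th:main}
For all integers $n,d$ with $|d|\le n$,
$$C_n=\sum_{\substack{a,b\ge 0\\ a+b\le n,\ a-b=d}}C_{n-b}^a\,x_{n-a-b}^{-1}\,\overline{C_{n-a}^b}\ .$$
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{sub:main}.

\begin{example}
The case $d=-n$ says that $\overline{C_n}=C_n$. The case $n=3$, $d=0$ reads
$C_3=x_3+(x_2+x_1x_0^{-1}x_1)\,x_1^{-1}\,(x_2+x_1x_0^{-1}x_1)$.
\end{example}

Put $y_i=x_ix_{i-1}^{-1}$ for $i\ge 1$, and $\tilde C_n^k=C_n^kx_{n-k}^{-1}$. For $n,k\ge 0$ the {\it noncommutative binomial coefficient} (of the first kind) is
$$B(n,k)=\sum_{1\le j_1<\cdots<j_k\le n}y_{j_k+k-1}\cdots y_{j_2+1}y_{j_1}\ .$$
Thus $B(n,0)=1$, and $B(n,k)=0$ for $k>n$.

\begin{theorem}[{\cite[Theorem 2.34]{BR}}]
\label{th:alt}
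If $0<k\le n$, then $\sum\limits_{j=0}^k(-1)^j\,\tilde C_{n+k-j}^j\,B(n-j,k-j)=0$.
\end{theorem}

Theorem \ref{th:alt} is proved in Section \ref{sub:alt}.

We turn to the matrix form of these identities. Fix $m\in\{0,1\}$ and let $H=(C_{m+i+j})_{i,j\ge 0}$. Define lower triangular matrices $L,L^-$ and upper triangular matrices $U,U^-$ by setting, for $0\le i\le j$,
\begin{align*}
L_{ji}&=\tilde C_{i+j+m}^{j-i}\ , & L^-_{ji}&=(-1)^{i+j}B(i+j+m,j-i)\ ,\\
U_{ij}&=\overline{C_{i+j+m}^{j-i}}\ , & U^-_{ij}&=(-1)^{i+j}\,\overline{B(i+j+m,j-i)}\,x_{2j+m}^{-1}\ .
\end{align*}
Write $X|_n$ for the submatrix of $X$ in rows and columns $0,\ldots,n$. For a square matrix $\left(\begin{smallmatrix}A&b\\ c&e\end{smallmatrix}\right)$ with $e\in\ZZ F$ and $A$ invertible, the {\it quasideterminant} at the entry $e$ is $e-cA^{-1}b$ (see \cite{GGRW}).

\begin{theorem}[{\cite[Theorems 2.38, 2.43, Corollary 2.40]{BR}}]
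\label{th:hankel}
For $m\in\{0,1\}$:

(a) $H=LU$.

(b) $L^{-1}=L^-$, $U^{-1}=U^-$, and $(H|_n)^{-1}=U^-|_n\cdot L^-|_n$ for all $n\ge 0$.

(c) For $0\le i\le j$, the submatrix of $H$ in rows $0,\ldots,i-1,j$ and columns $0,\ldots,i$ has quasideterminant $C_{m+i+j}^{j-i}$ at its lower right entry. In particular, this quasideterminant of $H|_n$ is $x_{m+2n}$.
\end{theorem}

Theorem \ref{th:hankel} is proved in Section \ref{sub:hankel}.

Two more results of \cite{BR} come from the same lemma; they are not needed for the theorems above. Let $T$ and $\chi_q$ be the ring homomorphisms on $\ZZ F$ with $T(x_i)=x_{i+1}$ and $\chi_q(x_i)=q^{i(i-1)/2}$. The truncated Garsia--Haiman $(q,1)$-Catalan numbers are defined in \cite{BR} by $c_n^0(q,1)=1$ and
\begin{equation}
\label{eq:GH}
c_n^k(q,1)=\sum_{\ell=1}^k q^{\ell(\ell-1)/2}\begin{bmatrix}n-k+\ell\\ \ell\end{bmatrix}_q c_{k-1}^{k-\ell}(q,1)\qquad(1\le k\le n)\ .
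\end{equation}

\begin{proposition}[{\cite[Proposition 2.3, Theorem 2.26]{BR}}]
\label{pr:more}
For $n\ge 0$:

(a) $C_{n+1}=\sum_{k=0}^nC_kx_0^{-1}T(C_{n-k})=\sum_{k=0}^nT(C_k)x_0^{-1}C_{n-k}$.

(b) $\chi_q(\tilde C_n^k)=c_n^k(q,1)$ for $0\le k\le n$.
\end{proposition}

Proposition \ref{pr:more} is proved in Section \ref{sub:more}.

\section{Proofs of main results}
\label{sect:proofs}

\subsection{Proof of Theorem \ref{th:main}}
\label{sub:main}

A {\it walk} of length $r\ge 0$ is a sequence $w=(h_0,\ldots,h_r)$ of nonnegative integers in which consecutive entries differ by $1$. Let $\nu_i$ be the number of entries adjacent to $h_i$ in $w$ that are higher than $h_i$, and put
\begin{equation}
\label{eq:Mw}
M_w=x_{h_0}^{1-\nu_0}x_{h_1}^{1-\nu_1}\cdots x_{h_r}^{1-\nu_r}\ .
\end{equation}
Write $w^*$ for $w$ read backwards. If $u$ ends where $v$ begins, write $uv$ for the walk obtained by identifying these two entries.

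\begin{lemma}
\label{le:glue}
If $u$ ends at $h$ and $v$ begins at $h$, then $M_{uv}=M_ux_h^{-1}M_v$. Moreover, $M_{w^*}=\overline{M_w}$ for every walk $w$.
\end{lemma}

\begin{proof}
If the common entry has $\alpha$ higher neighbours in $u$ and $\beta$ in $v$, then it has $\alpha+\beta$ in $uv$, and $x_h^{1-\alpha}x_h^{-1}x_h^{1-\beta}=x_h^{1-(\alpha+\beta)}$. All other entries keep their neighbours. Reading $w$ backwards only reverses the order of the factors in \eqref{eq:Mw}.
\end{proof}

Let $W_r(h)$ be the sum of $M_w$ over all walks of length $r$ from $0$ to $h$. It vanishes unless $r-h$ is even and nonnegative.

Listing contents identifies the paths $P\in\PP_n$ with the walks $w$ of length $2n$ from $0$ to $0$, and $M_P=M_w$. Indeed, for $n\ge 1$ the exponent $1-\nu_i$ is $1$ at an east-north turn, $-1$ at a north-east turn and $0$ elsewhere, while for $n=0$ both sides are $x_0$. The path lies in $\PP_n^k$ exactly when $w=uv$ with $v=(n-k,\ldots,1,0)$. Then $M_v=x_{n-k}$, so $M_w=M_u$ by the lemma. Hence
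\begin{equation}
\label{eq:CW}
C_n^k=W_{n+k}(n-k)\ .
\end{equation}

Every walk of length $r+s$ from $0$ to $0$ is uniquely of the form $uv^*$, where $u$ and $v$ are walks of lengths $r$ and $s$ from $0$ to a common height $h$. By the lemma,
\begin{equation}
\label{eq:cut}
W_{r+s}(0)=\sum_{h\ge 0}W_r(h)\,x_h^{-1}\,\overline{W_s(h)}\ .
\end{equation}
Take $r=n+d$ and $s=n-d$. The nonzero terms have $h=r-2a=s-2b\ge 0$ with integers $a,b\ge 0$, that is, $a-b=d$ and $h=n-a-b\ge 0$. By \eqref{eq:CW}, this is Theorem \ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:alt}}
\label{sub:alt}

Let $t$ be a central variable, and put
$$p_h=\sum_{0\le k\le h/2}(-1)^kB(h-k,k)\,t^{h-2k}\qquad(h\ge 0)\ .$$
Separating the terms with $j_k=n+1$ gives $B(n+1,k)=B(n,k)+y_{n+k}B(n,k-1)$ for $n\ge 0$, $k\ge 1$. With $n=h-k$, this says coefficient by coefficient that
$$t\,p_h=p_{h+1}+y_hp_{h-1}\ ,$$
the last term being absent for $h=0$.

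To a walk $w$ ending at $h$ attach the term $M_wx_h^{-1}p_h$. Since $M_{(h,h+1)}=x_{h+1}$ and $M_{(h,h-1)}=x_h$, Lemma \ref{le:glue} shows that the one-step extensions of $w$ have the terms $M_wx_h^{-1}p_{h+1}$ and (if $h>0$) $M_wx_h^{-1}y_hp_{h-1}$. These add up to $t$ times the term of $w$. The walk $(0)$ has the term $1$, so
\begin{equation}
\label{eq:power}
t^r=\sum_{h\ge 0}W_r(h)\,x_h^{-1}\,p_h\qquad(r\ge 0)\ .
\end{equation}
Take $r=n+k$ and compare the coefficients of $t^{n-k}$. On the right only the heights $h=n+k-2j$ with $0\le j\le k$ contribute, and by \eqref{eq:CW} they contribute $(-1)^{k-j}\tilde C_{n+k-j}^jB(n-j,k-j)$. On the left the coefficient is $0$, since $k>0$. \qed

\subsection{Proof of Theorem \ref{th:hankel}}
\label{sub:hankel}

By \eqref{eq:CW}, for all $i,j\ge 0$ we have
$$L_{ji}=W_{2j+m}(2i+m)\,x_{2i+m}^{-1}\ ,\qquad U_{ij}=\overline{W_{2j+m}(2i+m)}\ .$$
Since $m\in\{0,1\}$, the numbers $2i+m$ are all the heights of parity $m$. So (a) is \eqref{eq:cut} with $r=2i+m$ and $s=2j+m$.

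Next, $L^-_{ji}$ is the coefficient of $t^{2i+m}$ in $p_{2j+m}$, so \eqref{eq:power} with $r=2j+m$ says that $LL^-=I$. As $L$ is unitriangular, $L^{-1}=L^-$. The operation $X^\dagger=(\overline{X_{ji}})_{i,j}$ reverses products, and with $D=\operatorname{diag}(x_{2i+m})$ we have $U=DL^\dagger$ and $U^-=(L^-)^\dagger D^{-1}$. Hence $U^{-1}=U^-$. By triangularity, $H|_n=L|_n\cdot U|_n$, and these two factors have the inverses $L^-|_n$ and $U^-|_n$. This gives (b).

Finally, columns $0,\ldots,i$ of $U$ vanish below row $i$. So by (a) the submatrix in (c) equals
$$\begin{pmatrix}L'&0\\ \lambda&L_{ji}\end{pmatrix}\begin{pmatrix}U'&\mu\\ 0&x_{2i+m}\end{pmatrix}
=\begin{pmatrix}L'U'&L'\mu\\ \lambda U'&\lambda\mu+L_{ji}x_{2i+m}\end{pmatrix},$$
where $L'=L|_{i-1}$ and $U'=U|_{i-1}$ are invertible (and empty if $i=0$), $\lambda$ is a row and $\mu$ is a column. Since $\lambda U'(L'U')^{-1}L'\mu=\lambda\mu$, the quasideterminant is $L_{ji}x_{2i+m}=C_{m+i+j}^{j-i}$. \qed

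\subsection{Proof of Proposition \ref{pr:more}}
\label{sub:more}

(a) Cut a walk of length $2n+2$ from $0$ to $0$ at its last zero before the end. The first piece is an arbitrary walk from $0$ to $0$, of length $2k$ say. The second piece arises from an arbitrary walk $v$ of length $2n-2k$ from $0$ to $0$ by raising all entries by $1$ and adding a $0$ at each end. By \eqref{eq:Mw} its monomial is $T(M_v)$, so Lemma \ref{le:glue} gives the first formula. Cutting at the first return to $0$ gives the second.

(b) As seen in Section \ref{sub:alt}, appending an up step to a walk $w$ ending at $h$ does not change the quantity $M_wx_h^{-1}$, and appending a down step multiplies it by $y_h$. So $\chi_q(\tilde C_n^k)$ counts the walks from $0$ with $n$ up steps and $k$ down steps, a down step from height $h$ having weight $\chi_q(y_h)=q^{h-1}$. For $k=0$ this gives $1$.

For $k\ge 1$, cut the walk at its $k$-th up step, which arrives at some height $\ell\in[1,k]$. The parts before this step contribute $\chi_q(\tilde C_{k-1}^{k-\ell})$. The part after it is an arbitrary arrangement of $n-k$ up steps and $\ell$ down steps. If $e_i$ of these up steps precede the $i$-th down step, then that down step has weight $q^{\ell-i+e_i}$. Summing over $0\le e_1\le\cdots\le e_\ell\le n-k$ gives $q^{\ell(\ell-1)/2}\left[\begin{smallmatrix}n-k+\ell\\ \ell\end{smallmatrix}\right]_q$. Thus $\chi_q(\tilde C_n^k)$ satisfies the defining recursion \eqref{eq:GH}. \qed

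\end{document}
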